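\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\pdt}{\frac{\partial}{\partial t}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Local real-analyticity of the Ricci flow]{A short proof of the local real-analyticity of the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kotschwar, extending a theorem of Bando, showed that every smooth Ricci flow, complete or not, is real-analytic in space at positive times. We give a short, self-contained proof of this theorem and of the derivative estimates behind it. The estimates come from an induction on the order, each step of which is one application of the second derivative test to a sum of two terms.
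\end{abstract}
\maketitle

\section{Introduction}

Let $U$ be an open set in a manifold $M^n$, and let $g(t)$ be a family of metrics, smooth on $U\times[0,T]$, which solves
\begin{equation}\label{eq:rf}
  \pdt g=-2\Rc(g).
\end{equation}
Neither completeness nor a uniform curvature bound is assumed. We give a new proof of the following theorem of Kotschwar \cite{K1}.

\begin{theorem}\label{thm:analytic}
Let $0<t\le T$. In geodesic normal coordinates centered at any point of $U$, the components of $g(t)$ are real-analytic near the origin. These charts make $(U,g(t))$ a real-analytic Riemannian manifold.
\end{theorem}

The compact case is due to Bando \cite{B}. Applications to the continuation of isometries and to Ricci solitons can be found in \cite{K1}.

Our argument also gives the quantitative result of that paper, \cite[Theorem 1.4]{K1}, and gives it directly on the whole time interval. We write $R$ for the curvature tensor and $\Omega(p,r)$ for the ball $B_{g(0)}(p,r)$.

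\begin{theorem}\label{thm:estimate}
Assume that $\Omega(p,3\rho)$ has compact closure in $U$ and that $|R|\le M_0$ on $\Omega(p,3\rho)\times[0,T]$. Then there is a constant $N=N(n,\rho,T,M_0)$ such that
\begin{equation}\label{eq:estimate}
  t^{m/2}|\nabla^mR|\le M_0N^{m/2}\,m!
\end{equation}
on $\Omega(p,\rho)\times[0,T]$ for every integer $m\ge0$.
\end{theorem}

The proofs in \cite{B} and \cite{K1} treat all orders up to $m$ at once, by applying the maximum principle to a weighted sum of $|R|^2,\dots,|\nabla^mR|^2$. The same device is used in later work on time-analyticity \cite{K2} and on the Laplacian flow \cite{LW}. It calls for an estimate of a double sum of cubic terms, a comparison with an ODE, and a continuity argument to find a time interval independent of $m$. In \cite{K1}, Shi's first derivative estimate is needed as well, to construct the cut-off function. A different approach, through maximal regularity and the implicit function theorem, has been applied to the Ricci--DeTurck flow by Shao \cite{Sha}.

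None of these tools is used here. We take a small weight $w(x,t)$, set $v_k=w^k|\nabla^kR|/(K\,k!)$ with $K$ a local bound for $|R|$, and prove $v_m\le1$ by induction, looking only at a maximum point of
\[
  v_{m-1}^2+2v_m^2 .
\]
In the evolution of this function, the Bochner term of $v_{m-1}^2$ contributes $-m^2v_m^2/w^2$. The errors are also of order $m^2/w^2$, but carry a small factor that does not depend on $m$. The bound $1$ therefore passes from each order to the next with no loss. For Theorem \ref{thm:analytic}, $w$ can be a small multiple of $t$ times any bump function. The proof of that theorem occupies Sections \ref{sec:weighted} and \ref{sec:analytic}. It includes the two steps that \cite{K1} takes from \cite{B}, namely the evolution inequality for $\nabla^kR$ and the passage to normal coordinates.

Several ingredients are borrowed. Pairing two consecutive derivatives is Bernstein's technique, which underlies the estimates of Shi \cite{Shi} and has been used to prove analyticity for linear equations (see \cite{Ko}). The factorial weights and the binomial coefficients in Lemma \ref{lem:evolution} come from \cite{B}. Powers of a single cut-off function appear in \cite{K1}, and in the inductive $L^2$ estimates of Kato \cite{Ka} and Blatt \cite{Bl} for elliptic equations. What is new, as far as we know, is that the two-term induction closes for the Ricci flow with constants independent of the order. Kotschwar asks in \cite{K1} whether Shi's induction yields constants small enough for analyticity. We do not analyze Shi's own test function, but our proof shows that an induction of the same kind does.

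\section{Proof of a weighted estimate}\label{sec:weighted}

We compute in orthonormal frames, summing over repeated indices, with the conventions $[\nabla_i,\nabla_j]\alpha_a=R_{ijab}\alpha_b$ and $R_{ia}=R_{ijaj}$. For a covariant tensor $S$ we display just one index, and a term containing $S_b$ is understood to be summed over all positions of that index. As in Uhlenbeck's trick, let
\[
  D_tS_a=\pdt S_a+R_{ab}S_b,\qquad \Box=D_t-\Delta .
\]
On functions $\Box$ is the heat operator. Since $D_tg=0$ by \eqref{eq:rf},
\begin{equation}\label{eq:bochner}
  \Box|S|^2=-2|\nabla S|^2+2\langle S,\Box S\rangle .
\end{equation}
Hamilton's evolution equation for the curvature \cite[Theorem 7.1]{H1} takes the form
\begin{equation}\label{eq:curvature}
  \Box R_{abcd}=2(B_{abcd}-B_{abdc}+B_{acbd}-B_{adbc}),\qquad B_{abcd}=R_{iajb}R_{icjd}.
\end{equation}

\begin{lemma}\label{lem:evolution}
For every $k\ge0$,
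\[
  |\Box\nabla^kR|\le 8\sum_{l=0}^k\binom{k+2}{l+2}|\nabla^lR|\,|\nabla^{k-l}R| .
\]
\end{lemma}

\begin{proof}
The formula $\pdt\Gamma_{ia}^b=\nabla_bR_{ia}-\nabla_iR_{ab}-\nabla_aR_{ib}$ and the Ricci identity give, respectively,
\begin{align*}
  [D_t,\nabla_i]S_a&=R_{ij}\nabla_jS_a+(\nabla_aR_{ib}-\nabla_bR_{ia})S_b,\\
  [\Delta,\nabla_i]S_a&=R_{ij}\nabla_jS_a+(\nabla_jR_{jiab})S_b+2R_{jiab}\nabla_jS_b .
\end{align*}
The middle terms agree by the second Bianchi identity. Subtracting, we obtain the known formula (cf.\ \cite{H2})
\begin{equation}\label{eq:commutator}
  \Box\nabla_iS_a=\nabla_i\Box S_a+2R_{ijab}\nabla_jS_b .
\end{equation}

By a \emph{product of type $(l,l')$} we mean a tensor obtained from $\pm\nabla^lR\otimes\nabla^{l'}R$ by contracting two indices of the first factor with two of the second and permuting the rest. Its norm is at most $|\nabla^lR||\nabla^{l'}R|$. It thus suffices to show that $\Box\nabla^kR$ is a sum of products of types $(l,k-l)$, $0\le l\le k$, with at most $8\binom{k+2}{l+2}$ of each type.

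For $k=0$ this is \eqref{eq:curvature}. To pass from $k$ to $k+1$, take $S=\nabla^kR$ in \eqref{eq:commutator}. Differentiating second factors in $\Box S$ yields at most $8\binom{k+2}{l+2}$ products of type $(l,k+1-l)$. For $l\ge1$, differentiating first factors yields at most $8\binom{k+2}{l+1}$ more. For $l=0$, the last term of \eqref{eq:commutator} yields $2(k+4)\le8\binom{k+2}{1}$ more. By Pascal's rule the total is at most $8\binom{k+3}{l+2}$.
\end{proof}

Both theorems will follow from the next statement, in which $\eps=10^{-3}$.

\begin{proposition}\label{prop:weighted}
Let $K>0$, and let $w\ge0$ be a continuous function with compact support in $U\times[0,T]$ and with $w(\cdot,0)=0$. Suppose that, on the set $\{w>0\}$, the function $w$ is smooth, $|R|\le K$, and
\begin{equation}\label{eq:weight}
  Kw^2\le\eps,\qquad|\nabla w|^2\le\eps,\qquad w\,\Box w\le\eps .
\end{equation}
Then $w^m|\nabla^mR|\le K\,m!$ on $\supp w$ for every $m\ge0$.
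\end{proposition}

\begin{proof}
Put $v_k=w^k|\nabla^kR|/(K\,k!)$, so that $v_0\le1$ on $\supp w$. Let $m\ge1$, assume that $v_0,\dots,v_{m-1}\le1$ on $\supp w$, and write $V=\max\{1,v_m\}$. We claim that, where $w>0$,
\begin{equation}\label{eq:key}
  w^2\,\Box v_k^2\le(k+1)^2\left(32\eps V^2-v_{k+1}^2\right)\qquad\text{for }0\le k\le m .
\end{equation}

Indeed, let $S=\nabla^kR$. By \eqref{eq:weight}, we have $\Box w^{2k}\le2k\eps w^{2k-2}$ and
\[
  -2\langle\nabla w^{2k},\nabla|S|^2\rangle\le8k\sqrt{\eps}\,w^{2k-1}|S||\nabla S|
  \le w^{2k}|\nabla S|^2+16k^2\eps w^{2k-2}|S|^2 .
\]
The product rule for $\Box(w^{2k}|S|^2)$, together with \eqref{eq:bochner}, therefore gives
\[
  w^2\,\Box v_k^2\le-(k+1)^2v_{k+1}^2+(16k^2+2k)\eps v_k^2+2v_k\,\frac{w^{k+2}|\Box S|}{K\,k!}.
\]
Now $v_k\le V$, and $v_lv_{k-l}\le V$ because at most one of the two indices equals $m$. Since $\sum_{l\ge0}\frac1{(l+1)(l+2)}=1$, Lemma \ref{lem:evolution} shows that
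\[
  \frac{w^{k+2}|\Box S|}{K\,k!}\le8Kw^2\sum_{l=0}^k\frac{(k+1)(k+2)}{(l+1)(l+2)}\,v_lv_{k-l}\le8(k+1)(k+2)\eps V .
\]
As $16k^2+2k+16(k+1)(k+2)\le32(k+1)^2$, this proves \eqref{eq:key}.

Let $(x_0,t_0)$ be a point where $F=v_{m-1}^2+2v_m^2$ attains its maximum over $\supp w$, and suppose that $F(x_0,t_0)>2$. At this point $v_m^2>1/2$, so $V^2\le2v_m^2$ and $w>0$. In particular $t_0>0$, and hence $\Box F\ge0$ at $(x_0,t_0)$. But \eqref{eq:key} for $k=m-1$ and $k=m$, with $2(m+1)^2\le8m^2$, gives
\[
  w^2\,\Box F\le m^2\left(9\cdot32\eps V^2-v_m^2\right)\le m^2v_m^2\,(576\eps-1)<0
\]
there, a contradiction. Thus $F\le2$, and so $v_m\le1$, on $\supp w$.
\end{proof}

\section{Proof of the analyticity}\label{sec:analytic}

Fix $p\in U$ and a smooth function $\chi\ge0$ with compact support in $U$ which equals $1$ near $p$. Let $K>0$ bound $|R|$ on $\supp\chi\times[0,T]$, and take
\[
  w(x,t)=\delta\,t\,\chi(x).
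\]
Each left-hand side in \eqref{eq:weight} is $\delta^2$ times a fixed bounded function, so Proposition \ref{prop:weighted} applies when $\delta>0$ is small. For fixed $t\in(0,T]$ and $L=1/(\delta t)$, we get
\begin{equation}\label{eq:factorial}
  |\nabla^mR|\le KL^mm!\qquad\text{for all }m\ge0
\end{equation}
on a neighborhood of $p$ independent of $m$. The rest is a classical argument with Jacobi fields for the single metric $g=g(t)$.

Identify $T_pU$ with $\mathbb{R}^n$ by an orthonormal basis $e_1,\dots,e_n$. Choose $0<r<1/L$ so that $\exp_p$ embeds $\{|x|<r\}$ in this neighborhood. Let $\mathcal{R}_{abcd}(x)$ be the components of $R$ at $\exp_p(x)$ in the frame obtained from $(e_a)$ by radial parallel transport. The $m$-th derivative of $s\mapsto\mathcal{R}_{abcd}(sx)$ is a component of $\nabla^mR$ contracted $m$ times with the velocity of the geodesic $\exp_p(sx)$. By \eqref{eq:factorial}, it is bounded on $[0,1]$ by $K(L|x|)^mm!$, so Taylor's theorem gives
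\[
  \mathcal{R}_{abcd}(x)=\sum_{m=0}^\infty\frac1{m!}\,\nabla_{i_1}\cdots\nabla_{i_m}R_{abcd}(p)\,x^{i_1}\cdots x^{i_m}.
\]
By the Cauchy--Schwarz inequality, the $m$-th term has modulus at most $K(L|x|)^m$ even for $x\in\mathbb{C}^n$. Hence $\mathcal{R}$ extends holomorphically to the complex ball $\{|x|<r\}$.

In the parallel frame, the Jacobi field $(d\exp_p)_{sx}(se_i)$ has components $Y_{ai}(s,x)$ satisfying
\[
  \partial_s^2Y_{ai}+\mathcal{R}_{abcd}(sx)\,x^bx^d\,Y_{ci}=0,\qquad Y_{ai}(0,x)=0,\qquad\partial_sY_{ai}(0,x)=\delta_{ai}.
\]
This is a linear ODE on $[0,1]$ whose coefficients depend holomorphically on $x$, so its solution does too. Therefore $g_{ij}(x)=Y_{ai}(1,x)Y_{aj}(1,x)$ is real-analytic for $|x|<r$.

Finally, a transition map between two such charts is an isometry between real-analytic metrics. It is thus locally of the form $\exp\circ A\circ\exp^{-1}$, with $A$ linear and both exponential maps real-analytic. This proves Theorem \ref{thm:analytic}. \qed

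\section{Proof of the quantitative estimate}

For Theorem \ref{thm:estimate} we need only choose a weight with controlled constants. We build it from the distance function at time $t$, as in \cite[\S8]{P}, and handle the cut locus by Calabi's trick \cite{C}.

\begin{remark}\label{rem:barrier}
Proposition \ref{prop:weighted} remains true if smoothness of $w$ and \eqref{eq:weight} are replaced by the following condition. For each $(x_0,t_0)$ with $w(x_0,t_0)>0$, there is a smooth function $\tilde w\le w$, defined for $(x,t)$ near $(x_0,t_0)$ with $t\le t_0$, which equals $w$ and satisfies \eqref{eq:weight} at $(x_0,t_0)$. Indeed, \eqref{eq:key} is a pointwise computation, used only at the maximum point of $F$. Replacing $w$ by $\tilde w$ does not change any $v_k$ at that point and does not increase $F$ nearby, so the same contradiction results.
\end{remark}

We may assume that $K=M_0>0$. Fix $q\in\Omega(p,\rho)$, and let $d_t$ be the distance from $q$ in the manifold $(\Omega(p,3\rho),g(t))$. Its sectional curvatures lie in $[-K,K]$, so \eqref{eq:rf} implies
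\begin{equation}\label{eq:distance}
  d_t\le e^{nK|t-s|}d_s\qquad\text{for }s,t\in[0,T].
\end{equation}
With $r=\rho e^{-nKT}$, the balls $\{d_t\le r\}$ therefore lie in $\Omega(p,2\rho)$ and are compact. The function
\[
  w=\delta\sqrt t\,\max\{1-d_t^2/r^2,\,0\},
\]
extended by zero to $U\times[0,T]$, is continuous, has compact support, and vanishes at $t=0$. Also $|R|\le K$ where $w>0$.

Suppose that $w(x_0,t_0)>0$. Near $x_0$ there is a smooth function $h\ge d_{t_0}^2$ such that, at $x_0$ and with respect to $g(t_0)$,
\[
  h=d_{t_0}^2,\qquad|\nabla h|\le2r,\qquad\Delta h\le2n(1+r\sqrt K).
\]
If $x_0=q$, take $h=d_{t_0}^2$. Otherwise take $h=(\sigma+d')^2$, where $d'$ is the distance from the point lying a small distance $\sigma>0$ from $q$ along a minimizing geodesic to $x_0$. Then $d'$ is smooth near $x_0$, and the Laplacian comparison theorem $\Delta d'\le(n-1)(1/d'+\sqrt K)$ gives the last bound.

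By \eqref{eq:distance}, the function
\[
  \tilde w=\delta\sqrt t\,\bigl(1-r^{-2}e^{2nK(t_0-t)}h\bigr)
\]
satisfies $\tilde w\le w$ for $t\le t_0$, with equality at $(x_0,t_0)$. At that point,
\begin{gather*}
  K\tilde w^2\le\delta^2KT,\qquad|\nabla\tilde w|^2\le4\delta^2T/r^2,\\
  \tilde w\,\Box\tilde w\le\delta^2\left(\tfrac12+2nKT+2nT(1+r\sqrt K)/r^2\right).
\end{gather*}
Choose $\delta=\delta(n,\rho,T,M_0)>0$ so that all three bounds are at most $\eps$. Since $w(q,t)=\delta\sqrt t$, Proposition \ref{prop:weighted} and Remark \ref{rem:barrier} give \eqref{eq:estimate} at $(q,t)$ for all $t\in[0,T]$, with $N=\delta^{-2}$. This proves Theorem \ref{thm:estimate}. \qed

\end{document}
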